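\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\erfc}{\operatorname{erfc}}
\newcommand{\fluct}{\operatorname{fluct}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[The Coulomb gas in an inhomogeneous medium]{Fluctuations and surface tension for the two-dimensional Coulomb gas in a microscopically inhomogeneous medium}
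\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the homogenization problem for the planar determinantal Coulomb gas with weight $e^{-nQ(z)+u(\sqrt n z)}$. Here $Q$ is a regular potential and $u$ is an arbitrary bounded stationary ergodic field, so the weight oscillates on the scale of the distance between particles. No smallness, smoothness or mixing is required of $u$.

We prove a quenched central limit theorem for smooth linear statistics, valid across the edge of the droplet. The variance does not feel the medium. The mean does, and we express it through a single function, the logarithmic determinant per unit area of a Toeplitz operator on the Fock space. We also expand the averaged free energy through the order $\sqrt n$. The resulting surface tension term is absent for smooth weights. We show that for the Ginibre potential it is present for every nonconstant medium.
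\end{abstract}

\maketitle

\section{Introduction and main results}

The known fluctuation theorems and free energy expansions for planar Coulomb gases concern external fields which are smooth on the scale of the interparticle distance. We determine what becomes of them when the field has structure on that scale. We first describe the model and recall the facts about smooth fields that will be used.

\subsection{The gas and the medium}
Write $dA=d^2z/\pi$ and $\Delta=\partial\dbar$, and let $a\cdot b=\re(a\bar b)$. Fix a smooth function $Q:\C\to\R$ with $\liminf_{z\to\infty}Q(z)/\log|z|^2>1$. For a bounded Borel function $h:\C\to\R$, consider the probability measure
\begin{equation}\label{gibbs}
\frac1{Z_n^h}\prod_{i<j}|z_i-z_j|^2\prod_{j=1}^ne^{-nQ(z_j)+h(z_j)}\,dA(z_j),
\end{equation}
and denote its expectation by $\E_n^h$.

Let $\check Q$ be the largest subharmonic minorant of $Q$ that is at most $\log|z|^2+O(1)$ at infinity. Put $\rho=\Delta Q$. Then $\check Q$ is $C^{1,1}$, and $\Delta\check Q=\rho\1_S$ for a compact set $S$, the droplet. We make the following usual assumptions throughout:
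\begin{itemize}
\item $Q$ is real-analytic and $\rho>0$ in a neighbourhood of $S$;
\item $\partial S$ is a regular real-analytic Jordan curve;
\item $Q>\check Q$ outside $S$.
\end{itemize}
The outer unit normal and the arclength on $\partial S$ are denoted by $\nu$ and $ds$.

A \emph{medium} is a random field $u(a)=u_0(\theta_a\omega)$, $a\in\C$. Here $(\theta_a)$ is a jointly measurable, measure preserving, ergodic action of $\C$ on a probability space $(\Omega,\bP)$, and $u_0$ is a bounded real random variable. The expectation over the medium is written $\bE$. Examples are periodic functions with a uniformly distributed shift, and bounded translation equivariant functions of a Poisson process. Our object of study is \eqref{gibbs} with
\[
h(z)=u_n(z):=u(\sqrt n\,z).
\]

\subsection{Correlation kernels}
The process \eqref{gibbs} is determinantal. Its kernel $K_n^h$ is that of the orthogonal projection in $L^2(dA)$ onto the functions $pe^{(h-nQ)/2}$, where $p$ is a polynomial of degree less than $n$. We put $R_n^h(z)=K_n^h(z,z)$.

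Suppose that $h=0$ and fix $z_0\in S$. After conjugation by unimodular functions, the kernels $n^{-1}K_n^0(z_0+a/\sqrt n,z_0+b/\sqrt n)$ converge locally uniformly to
\begin{equation}\label{clean}
\begin{aligned}
\Pi_\rho(a,b)&=\rho\, e^{\rho(a\bar b-|a|^2/2-|b|^2/2)}&&\text{if }z_0\notin\partial S,\\
\Pi_{\rho,\nu}(a,b)&=\Pi_\rho(a,b)\,\tfrac12\erfc\big(\sqrt{\rho/2}\,(a\bar\nu+\bar b\nu)\big)&&\text{if }z_0\in\partial S,
\end{aligned}
\end{equation}
with $\rho$ and $\nu$ evaluated at $z_0$. See \cite{AHM2} for the bulk and \cite{HW} for the edge. Both limits are kernels of orthogonal projections in $L^2(dA)$, cf.~\cite{AKM}.

A \emph{test function} is a bounded smooth function $f:\C\to\R$. We write $f^S$ for the bounded continuous function that equals $f$ on $S$ and is harmonic elsewhere. We set
\[
\calN f=\partial_\nu(f-f^S)\quad\text{on }\partial S,\qquad
\fluct_nf=\sum_{j=1}^nf(z_j)-n\int_Sf\rho\,dA,
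\]
where the normal derivative is taken from outside. To a $C^1$ function $\calF$ on $(0,\infty)$ we associate the functional
\begin{equation}\label{mF}
m_\calF(f)=-\int_S\calF'(\rho)\,\Delta f\,dA+\frac1{4\pi}\oint_{\partial S}\frac{\calF(\rho)}\rho\,\calN f\,ds .
\end{equation}
The formula of Ameur, Hedenmalm and Makarov \cite{AHM3} for the mean can be written
\begin{equation}\label{AHM}
\lim_{n\to\infty}\E_n^0(\fluct_nf)=m_{\calF_0}(f),\qquad \calF_0(\rho)=-\tfrac12\rho\log\rho.
\end{equation}
(Green's formula converts the version stated in \cite{A} into this one.)

\subsection{Main results}
For a constant $\rho>0$, let $T_\rho=\Pi_\rho e^u\Pi_\rho$, acting on the range of $\Pi_\rho$. This random Toeplitz operator is bounded, positive and invertible. Define
\begin{equation}\label{F}
F(\rho)=\bE\,\big\langle(\log T_\rho)\,\Pi_\rho(\cdot,0),\,\Pi_\rho(\cdot,0)\big\rangle .
\end{equation}
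It is the logarithm of the determinant of $T_\rho$ per unit area.

\begin{thm}\label{thm1}
The function $F$ is continuously differentiable. Put
\[
\calF(\rho)=F(\rho)-\tfrac12\rho\log\rho,\qquad \sigma^2(f)=\frac14\int_\C|\nabla f^S|^2\,dA .
\]
For every test function $f$ and every $\tau\in\R$ we have, in $L^1(\bP)$ as $n\to\infty$,
\[
\E_n^{u_n}(\fluct_nf)\to m_\calF(f),\qquad
\log\E_n^{u_n}\big(e^{\tau\fluct_nf}\big)\to\tau\, m_\calF(f)+\frac{\tau^2}2\sigma^2(f).
\]
In particular the law of $\fluct_nf$, given the medium, converges in probability to the normal law with mean $m_\calF(f)$ and variance $\sigma^2(f)$.
\end{thm}

The medium changes the density pointwise by an amount of order $n$, and the layer along the edge contains about $\sqrt n$ particles. Nevertheless the mean of a smooth statistic moves only by a bounded amount, which is asymptotically deterministic. Note also that the coefficient in the boundary integral of \eqref{mF} is independent of $\nu$, however anisotropic the medium is.

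\begin{cor}\label{cor}
If $\rho$ is constant on $S$, then the limiting mean is the uniform double layer
\[
m_\calF(f)=\frac1{4\pi}\Big(\frac12+\frac{F(\rho)}\rho-F'(\rho)\Big)\oint_{\partial S}\partial_\nu f\,ds .
\]
\end{cor}

This follows from $\int_S\Delta f\,dA=\frac1{4\pi}\oint\partial_\nu f\,ds=\frac1{4\pi}\oint\calN f\,ds$.

As an example, let $u(a)$ depend only on $\re a$. A partial Fourier transform then diagonalizes $T_\rho$, and
\[
\frac{F(\rho)}\rho=\bE\log\int_\R e^{u(x)}\sqrt{2\rho/\pi}\;e^{-2\rho x^2}\,dx .
\]
This tends to $\log\bE e^{u_0}$ as $\rho\to0$ and to $\bE u_0$ as $\rho\to\infty$. So the classical strength $1/8\pi$ of the double layer is not stable under microscopic perturbations.

\smallskip

Our second result concerns the partition function.

\begin{thm}\label{thm2}
There is a function $\gamma(\rho,\nu)$, depending on the law of the medium but not on $Q$, such that
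\[
\bE\log\frac{Z_n^{u_n}}{Z_n^0}=n\int_SF(\rho)\,dA+\sqrt n\oint_{\partial S}\gamma(\rho,\nu)\,ds+o(\sqrt n).
\]
If $Q$ is a positive multiple of $|z|^2$ and $u_0$ is not almost surely constant, then the coefficient of $\sqrt n$ is strictly positive.
\end{thm}

The function $\gamma$ is given in \eqref{gamma}. A term of order $\sqrt n$ in the free energy is interpreted as a surface tension \cite{JMP,CFTW}. For smooth weights at the determinantal temperature there is no such term. This is part of the expansion predicted in \cite{ZW} and recently proved by Byun, Hedenmalm, Wennman and Yoo \cite{BHWY}. Theorem \ref{thm2} shows that, for the Ginibre ensemble, every nontrivial medium destroys this cancellation.

\smallskip

The proof of Theorem \ref{thm1} goes through the covariance between a smooth statistic and a rapidly oscillating one. In Section \ref{sec2} we show that its limit is a bulk integral plus a boundary integral, each with an unknown coefficient that does not depend on $Q$. In Section \ref{sec3} we find both coefficients from an exact identity for dilations of the Ginibre potential. The technique of fixing an undetermined edge coefficient by a macroscopic identity is used by Ameur \cite{A} to compute the $\sqrt n$-correction to the density when $h=0$. The $\dbar$-estimates and the splitting of test functions at the boundary are adapted from \cite{AHM1,AHM3}.

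\begin{rem}
For $u=0$, the central limit theorem is due to Rider and Vir\'ag \cite{RV} in the Ginibre case and to Ameur, Hedenmalm and Makarov \cite{AHM2,AHM3} in general. Other temperatures are treated in \cite{BBNY,LS}. These theorems need control of several derivatives of the potential. They do not apply to $Q-u_n/n$, whose third derivatives are of order $\sqrt n$ even when $u$ is smooth.

Infinite plasmas with layered or doubly periodic backgrounds were solved in \cite{AL,CJB}, and periodic weights on the Fock space describe ideal Chern bands \cite{W}. Deformations of a weight on the microscopic scale near one point are studied, on the real line, in \cite{CS}. For a confined gas with microstructure throughout the droplet, we know of no earlier determination of the limiting mean or of the term of order $\sqrt n$, even for smooth periodic $u$. The identities in Proposition \ref{coeff} are relatives of the Stillinger--Lovett and Budd--Vannimenus sum rules \cite{M,BV}.
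\end{rem}

\begin{rem}
We treat only bounded media and the determinantal temperature. We make no claim about terms in the free energy of order lower than $\sqrt n$.
\end{rem}

\section{Locality and a priori form of the covariance}\label{sec2}

In this section $h$ is any Borel function with $|h|\le M$, and it may depend on $n$. We drop the indices on $K_n^h$ and $R_n^h$, and take $n$ large. The constants $C,c>0$ depend only on $Q$, $M$ and the test functions. For $Q=\rho|z|^2$ they are uniform for $\rho$ in compact subsets of $(0,\infty)$.

Write $\Cov_n^h(f,\varphi)$ for the covariance of $\sum f(z_j)$ and $\sum\varphi(z_j)$ under \eqref{gibbs}. Then
\begin{equation}\label{cov}
\Cov_n^h(f,\varphi)=\int\varphi\,Gf\,dA,\qquad Gf(z):=\int(f(z)-f(w))\,|K(z,w)|^2\,dA(w).
\end{equation}

Let $t(z)$ be $\sqrt n$ times the signed distance from $z$ to $\partial S$, counted positive in $S$. Put $L=\log^2n$ and $U=Q-\check Q$. Our assumptions give $U\ge c\min\{\delta^2,\log(1+\delta)\}$, where $\delta=\dist(\cdot,S)$. For a function $H$ we write
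\[
[H]=|H|e^{(h-nQ)/2},\qquad \|H\|^2=\int[H]^2\,dA,
\]
and we denote the associated inner product by $(\cdot,\cdot)$. Let $p_z$ be the polynomial with $K(\cdot,z)=p_ze^{(h-nQ)/2}$. Thus $|(q,p_z)|=[q](z)$ for polynomials $q$ of degree less than $n$.

Call a smooth real function $\lambda$ \emph{slow} if it is constant outside $S$ and satisfies $|\nabla\lambda|\le\eps_0\sqrt n$ and $|\Delta\lambda|\le\eps_0n$. Here $\eps_0\le\frac14\min_S\rho$ is a small constant.

We use three standard estimates, cf.~\cite{AHM1}. Let $H\in C^1(\C)$ be holomorphic outside $S$ and $O(|z|^{n-1})$ at infinity. First, for each slow $\lambda$ there is a polynomial $q$ of degree less than $n$ such that
\begin{equation}\label{horm}
\|e^{-\lambda}(H-q)\|\le Cn^{-1/2}\|e^{-\lambda}\dbar H\|,
\end{equation}
with $C$ independent of $\eps_0$. To see this, solve $\dbar H_1=\dbar H$ by H\"ormander's theorem with the weight $n\check Q+2\lambda$, whose Laplacian is at least $\frac12n\rho\1_S$. Put $q=H-H_1$, and use $\check Q\le Q$ and $|h|\le M$. Second, the Cauchy--Pompeiu formula in the disc $D=D(z,n^{-1/2})$ gives
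\begin{equation}\label{mean}
[H](z)\le C\sqrt n\,\|\1_DH\|+Cn^{-1/2}\sup_D\,[\dbar H],\qquad z\in S.
\end{equation}
Third, the maximum principle for $\log|H|^2-n\check Q$ gives
\begin{equation}\label{max}
[H](z)\le Ce^{-nU(z)/2}\sup_{\partial S}\,[H],\qquad z\notin S.
\end{equation}

\begin{lem}\label{loc}
For all $z\in\C$,
\begin{equation}\label{mom}
R(z)\le Cne^{-nU(z)},\qquad \int t(w)^2|K(z,w)|^2dA(w)\le Cn(1+t_+(z)^2)e^{-nU(z)}.
\end{equation}
For $z\in S$ and $0\le r\le t(z)$,
\begin{equation}\label{tail}
\int_{|w-z|\ge r/\sqrt n}|K(z,w)|^2dA(w)\le Cne^{-cr}.
\end{equation}
\end{lem}

\begin{proof}
Let $\lambda$ be slow and put $X=\|e^\lambda p_z\|$. Apply \eqref{horm} to $H=e^{2\lambda}p_z$. If $\eps_0$ is small, we obtain $\|e^{-\lambda}(H-q)\|\le X/2$. Therefore
\[
X^2=(H,p_z)\le[q](z)+X^2/2,\qquad \|e^{-\lambda}q\|\le3X/2 .
\]
By \eqref{mean} and \eqref{max}, $[q](z)\le C\sqrt n\,e^{\lambda(z)-nU(z)/2}X$. Hence
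\begin{equation}\label{agmon}
\int e^{2(\lambda(w)-\lambda(z))}|K(z,w)|^2dA(w)\le Cne^{-nU(z)}.
\end{equation}
The choice $\lambda=0$ bounds $R$. We may assume $r\ge2$ in \eqref{tail}. It then follows by taking for $\lambda$ a mollification, on the scale $n^{-1/2}$, of $c\min\{\sqrt n|w-z|,r-1\}$. Mollifying $c(t-1)_+$ instead bounds the part of the integral in \eqref{mom} where $w\in S$.

For the remaining part it suffices to show that
\begin{equation}\label{ext}
\|\1_{\C\setminus S}\,t\,p\|\le C\|p\|\qquad\text{when }\deg p<n.
\end{equation}
Let $\Phi$ map $\C\setminus S$ conformally onto the exterior of the unit disc, fixing infinity. There we have $\check Q=\log|\Phi|^2+\re\mathcal Q$, with $\mathcal Q$ bounded and holomorphic. Both $\Phi$ and $\mathcal Q$ continue analytically across $\partial S$. The function $H=p\,\Phi^{-n}e^{-n\mathcal Q/2}$ is holomorphic at infinity. So the mean $I(r)$ of $|H\circ\Phi^{-1}|^2$ over the circle of radius $r$ decreases with $r$.

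The function $Q-\log|\Phi|^2-\re\mathcal Q$ vanishes to second order on $\partial S$. Thus $[p]\asymp|H|$ in the ring $1-n^{-1/2}<|\Phi|<1$, and it follows that $I(r)\le C\sqrt n\,\|p\|^2$ for $r\ge1$. Outside $S$ we have $[p]^2\le C|H|^2e^{-nU}$. Now \eqref{ext} follows from
\[
\int_1^\infty n(r-1)^2e^{-cn\min\{(r-1)^2,\log r\}}\,r\,dr=O(n^{-1/2}).\qedhere
\]
\end{proof}

The next lemma is the source of all the cancellation in Theorem \ref{thm1}.

\begin{lem}\label{screen}
Let $g\in C^1(\C)$ be bounded, and holomorphic outside $S$. Let $D_z$ be the $n^{-1/2}$-neighbourhood of $z$ if $z\in S$, and that of $\partial S$ otherwise. Then
\[
|Gg(z)|\le Ce^{-nU(z)/2}\Big(\|p_z\dbar g\|+\sqrt n\sup_{D_z}|\dbar g|\Big).
\]
\end{lem}

\begin{proof}
Let $q$ be the orthogonal projection of $gp_z$ onto the polynomials of degree less than $n$. Then $\int g\,|K(z,\cdot)|^2dA=(q,p_z)$, so the reproducing property gives $|Gg(z)|=[gp_z-q](z)$. By \eqref{horm}, $\|gp_z-q\|\le Cn^{-1/2}\|p_z\dbar g\|$. Apply \eqref{mean} and \eqref{max}, using $[p_z]\le Cn$.
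\end{proof}

We turn to scaling limits. Let $\Pi$ be a projection kernel and $\eta$ a bounded Borel function. The projection $\Pi^\eta$ onto $e^{\eta/2}\operatorname{Ran}\Pi$ has the kernel (cf.~\cite{B})
\begin{equation}\label{twist}
\Pi^\eta(\cdot,a)=e^{\eta(a)/2}\,e^{\eta/2}\,(\Pi e^\eta\Pi+I-\Pi)^{-1}\,\Pi(\cdot,a).
\end{equation}
It does not change if a constant is added to $\eta$.

\begin{lem}\label{limit}
Fix $z_0\in S$, a bounded Borel function $\eta$ and a bounded continuous function $\psi$. Let $h(z)=\eta(\sqrt n(z-z_0))+\psi(z)$, and let $\Pi$ be the kernel \eqref{clean} at $z_0$. For each $a\in\C$,
\[
n^{-1}\big|K_n^h(z_0+\cdot/\sqrt n,\ z_0+a/\sqrt n)\big|\to|\Pi^\eta(\cdot,a)|\qquad\text{in }L^2(dA).
\]
Moreover $e^{-\eta(a)/2}\Pi^\eta(\cdot,a)\in L^2(dA)$ depends continuously on $(\rho,\nu,a)$.
\end{lem}

\begin{proof}
Let $\Pi_n$ be the rescaled and conjugated kernel $K_n^0$. We have $\Pi_n(\cdot,a)\to\Pi(\cdot,a)$ locally uniformly. The squared norms $\Pi_n(a,a)$ converge to $\Pi(a,a)$, so the convergence also holds in $L^2$. The projections $\Pi_n$ converge weakly to the projection $\Pi$, hence strongly. The rescaled functions $h$ converge boundedly and pointwise to $\eta+\psi(z_0)$. The inverses in \eqref{twist} are uniformly bounded, so they converge strongly as well. This proves the first assertion. The same argument proves the second.
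\end{proof}

Taking $Q=\rho|z|^2$ and using Fatou's lemma, we see that the limit kernels inherit the rescaled forms of \eqref{mom} and \eqref{tail}. In particular
\begin{equation}\label{tail2}
\int_{|b|\ge r}|\Pi^\eta_\rho(b,0)|^2dA(b)\le Ce^{-cr},\qquad r\ge0 .
\end{equation}

\begin{lem}\label{erg}
Let $\mu$ be $\1_SdA$ or arclength on $\partial S$. If $Y_n\to Y$ in $L^1(\mu\times\bP)$, then
\[
\int Y_n(z,\theta_{\sqrt nz}\omega)\,d\mu(z)\to\int\bE\,Y(z,\cdot)\,d\mu(z)\qquad\text{in }L^1(\bP).
\]
\end{lem}

\begin{proof}
The left side defines a contraction from $L^1(\mu\times\bP)$ to $L^1(\bP)$. So we may assume that $Y_n=Y=\alpha(z)\beta(\omega)$, with $\alpha,\beta$ bounded and $\bE\beta=0$. The second moment of the left side is then $\int|\widehat{\alpha\mu}(\sqrt n\,\xi)|^2dm(\xi)$, where $m$ is the spectral measure of $\beta$. By ergodicity $m(\{0\})=0$. The curve $\partial S$ is closed and analytic, so the projection of $\mu$ onto any line is absolutely continuous. By the Riemann--Lebesgue lemma, the integrand tends to zero at every $\xi\ne0$.
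\end{proof}

\begin{prop}\label{struct}
Let $x\in[0,1]$, let $v$ be the field $u$ or the constant $1$, and put $v_n(z)=v(\sqrt nz)$. There are continuous functions $A(\rho)$ and $B(\rho,\nu)$, depending only on $x$, $v$ and the law of the medium, with the following property. For every test function $f$ and all bounded continuous $\varphi$ and $\psi$,
\[
\Cov_n^{xu_n+\psi}(f,\varphi v_n)\to-\int_S\varphi\,A(\rho)\,\Delta f\,dA+\frac1{4\pi}\oint_{\partial S}\varphi\,B(\rho,\nu)\,\calN f\,ds
\]
in $L^1(\bP)$. The left side is at most $C\sup|\varphi|$ in absolute value.
\end{prop}

\begin{proof}
We split the first integral in \eqref{cov} into the parts where $t\ge L$ and $t<L$.

\smallskip
\emph{The bulk.} Suppose that $t=t(z)\ge4$ and put $d=t/\sqrt n$. Let $\chi$ be a cutoff supported in $D(z,d)$, equal to $1$ on $D(z,d/2)$, with $|\nabla\chi|\le C/d$. Write
\[
f(w)-f(z)=2\re P(w)+\Delta f(z)|w-z|^2+O(|w-z|^3),
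\]
where $P$ is a holomorphic quadratic polynomial with $P(z)=0$. The function $\dbar(\chi P)$ is bounded and vanishes on $D(z,d/2)$. By Lemma \ref{screen} and \eqref{tail},
\[
\Big|\int\chi P\,|K(z,\cdot)|^2dA\Big|=|G(\chi P)(z)|\le C\sqrt n\,e^{-ct}.
\]
Set $M_n(z)=\int\chi(w)|w-z|^2|K(z,w)|^2dA(w)$. By \eqref{tail}, $M_n\le C$, and the cubic remainder contributes $O(n^{-1/2})$. Hence
\begin{equation}\label{Gf}
\begin{aligned}
Gf(z)={}&-\Delta f(z)M_n(z)+O(n^{-1/2}+\sqrt n\,e^{-ct})\\
&+\int(1-\chi(w))(f(z)-f(w))|K(z,w)|^2dA(w).
\end{aligned}
\end{equation}
The last integral is $O(ne^{-ct})$. Thus $Gf=-M_n\Delta f+O(n^{-1/2})$ where $t\ge L$.

Seen from $z$, the medium is described by the sample point $\theta_{\sqrt nz}\omega$. So we can write $v_n(z)M_n(z)\1_{t\ge L}=Y_n(z,\theta_{\sqrt nz}\omega)$, where $Y_n(z,\omega)$ is computed with the medium $u(\sqrt n(\cdot-z))$. By Lemma \ref{limit} and \eqref{tail}, for each interior point $z$ and each $\omega$, the bounded quantities $Y_n(z,\omega)$ converge to
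\[
v(0)\int|b|^2|\Pi^{xu}_{\rho(z)}(b,0)|^2dA(b).
\]
Let $A(\rho(z))$ be the expectation of this variable. The function $A$ is continuous by Lemma \ref{limit} and \eqref{tail2}. Lemma \ref{erg} now gives the first term of the limit.

\smallskip
\emph{The edge.} Outside $S$ we have $f^S=2\re g$, where $g$ is bounded, holomorphic and smooth up to the boundary. Extend $g$ smoothly to $\C$ and put $f_0=f-2\re g$. Then
\[
|\dbar g|\le Ct_+/\sqrt n,\qquad |f_0|\le C|t|/\sqrt n,\qquad \partial_\nu f_0=\calN f\ \text{ on }\partial S.
\]
Lemma \ref{screen} and \eqref{mom} give $|Gg|\le C(1+t_+)e^{-nU/2}$. The integral of $|Gg|$ over $\{t<L\}$ is therefore $O(L^2/\sqrt n)$, and only $f_0$ remains.

By \eqref{mom} and the Cauchy--Schwarz inequality,
\begin{equation}\label{dom1}
|Gf_0|\le C\sqrt n\,(1+|t|)e^{-nU}\qquad\text{on }\C .
\end{equation}
In particular the region $t<-L$ is negligible. Next apply \eqref{Gf} to $f_0$. By \eqref{mom} and \eqref{tail}, the last integral there is at most $Cn^{-1/2}(ne^{-ct})^{1/2}(nt^2)^{1/2}$. Hence
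\begin{equation}\label{dom2}
|Gf_0|\le C+C\sqrt n\,e^{-ct}\qquad\text{where }t\ge4 .
\end{equation}

In the layer $|t|<L$ we use the coordinates $z=z_0-t\nu(z_0)/\sqrt n$, with $z_0\in\partial S$. Then
\begin{equation}\label{jac}
dA(z)=\frac{1+O(L/\sqrt n)}{\pi\sqrt n}\,dt\,ds(z_0).
\end{equation}
Fix $z_0$ and $t$, and centre the medium at $z_0$ as above. We have $\sqrt nf_0(z_0+b/\sqrt n)\to\calN f(z_0)\,b\cdot\nu$. Lemma \ref{limit} therefore gives
\[
n^{-1/2}Gf_0(z)\to-\calN f(z_0)\int(t+b\cdot\nu)\,|\Pi^{xu}_{\rho,\nu}(b,-t\nu)|^2dA(b),
\]
where the second moment in \eqref{mom} supplies the uniform integrability in $b$.

By \eqref{dom1} and \eqref{dom2} we may integrate this limit in $t$; the additive constant in \eqref{dom2} contributes only $O(L/\sqrt n)$. Applying Lemma \ref{erg} on $\partial S$, we obtain the second term of the limit, with
\[
B(\rho,\nu)=-4\int_\R\bE\Big[v(-t\nu)\int(t+b\cdot\nu)\,|\Pi^{xu}_{\rho,\nu}(b,-t\nu)|^2dA(b)\Big]dt .
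\]

It remains to see that $B$ is continuous. For fixed $t$ the expectation is continuous in $(\rho,\nu)$. This follows from Lemma \ref{limit}, the second moment bound, and the fact that a measurable stationary field is continuous in probability. The bounds \eqref{dom1} and \eqref{dom2} for $Q=\rho|z|^2$ show that the expectation is $O(e^{-c|t|})$, locally uniformly in $(\rho,\nu)$. So $B$ is continuous.

Finally, the estimates above give $\int|Gf|\,dA\le C$, which is the last assertion.
\end{proof}

For the free energy we need the density inside the droplet to one more order.

\begin{lem}\label{dens}
Let $z\in S$, $\eta(b)=h(z+b/\sqrt n)$ and $\rho=\rho(z)$. Then
\[
\frac{R(z)}n=\Pi^\eta_\rho(0,0)+\frac{\nabla\rho(z)}{2\sqrt n}\cdot\int b\,|b|^2|\Pi_\rho^\eta(b,0)|^2dA(b)+O\Big(e^{-ct(z)}+\frac{L^6}n\Big).
\]
\end{lem}

\begin{proof}
Put $\ell=\min\{t(z),L\}$. We may assume that $\ell\ge4$. Define
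\[
\delta(b)=-\frac{|b|^2\,b\cdot\nabla\rho(z)}{2\sqrt n}\,\1_{|b|\le\ell}.
\]
For $|b|\le\ell$, the function $nQ(z+b/\sqrt n)$ equals $\rho|b|^2-\delta(b)+O(L^4/n)$ plus a harmonic polynomial. We absorb the latter in a zero-free holomorphic factor. The rescaled polynomial space and the range of $\Pi_\rho^{\eta+\delta}$ then become spaces of holomorphic functions whose weights agree on $\{|b|\le\ell\}$ up to a factor $1+O(L^4/n)$.

Let $R_1,R_2$ be the numbers $R(z)/n$ and $\Pi_\rho^{\eta+\delta}(0,0)$, in either order. Both are bounded. Take the reproducing kernel at $0$ of the first space. Multiply it by a cutoff which is supported in $\{|b|\le\ell\}$ and equals $1$ on $\{|b|\le\ell/2\}$. Correct the product to an element of the second space, using \eqref{horm} or H\"ormander's theorem for the Gaussian weight.

By \eqref{tail} or \eqref{tail2}, the correction has norm $O(e^{-c\ell})$. It is holomorphic for $|b|<\ell/2$, so its value at $0$ is $O(e^{-c\ell})$ too. The extremal property of the reproducing kernel gives
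\[
R_1\le\sqrt{R_1R_2}+O(e^{-c\ell}+L^4/n).
\]
Since $\sqrt{R_1R_2}\le(R_1+R_2)/2$, we conclude by symmetry that $R_1-R_2=O(e^{-c\ell}+L^4/n)$.

Finally $\delta(0)=0$ and $\sup|\delta|=O(L^3/\sqrt n)$. Expanding the inverse in \eqref{twist} yields
\[
\Pi_\rho^{\eta+\delta}(0,0)=\Pi^\eta_\rho(0,0)-\int\delta(b)|\Pi_\rho^\eta(b,0)|^2dA(b)+O(L^6/n).
\]
By \eqref{tail2}, the restriction $|b|\le\ell$ can be removed at a cost of $O(e^{-c\ell})$.
\end{proof}

\section{Proofs of the main results}\label{sec3}

For $x$ and $v$ as in Proposition \ref{struct}, put
\[
e_{x,v}(\rho)=\bE\big[v(0)\,\Pi_\rho^{xu}(0,0)\big].
\]
Lemma \ref{limit}, stationarity and the first bound in \eqref{mom} show that, for bounded continuous $\varphi$,
\begin{equation}\label{lln}
\frac1n\,\bE\int\varphi\,v_nR_n^{xu_n}dA\to\int_S\varphi\,e_{x,v}(\rho)\,dA .
\end{equation}
The droplet of $Q=\rho|z|^2$ is the disc $S_\rho=\{|z|^2\le1/\rho\}$. Taking $\varphi=v=1$ for this potential gives $e_{x,1}(\rho)=\rho$.

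\begin{prop}\label{coeff}
The function $e=e_{x,v}$ is continuously differentiable, and the coefficients in Proposition \ref{struct} are
\[
A(\rho)=e'(\rho),\qquad B(\rho,\nu)=e(\rho)/\rho .
\]
\end{prop}

\begin{proof}
Since $A$ and $B$ do not depend on $Q$, we may take $Q=\rho|z|^2$. Differentiating \eqref{gibbs} with respect to $\rho$, with the medium held fixed, gives
\[
\frac{d}{d\rho}\,\frac1n\int\varphi\,v_nR_n^{xu_n}dA=-\Cov_n^{xu_n}(|z|^2,\varphi v_n).
\]
Let $\rho$ range over a compact interval. By \eqref{mom}, we may replace $|z|^2$ by a test function $f$ that agrees with it on a large disc, with an error $o(1)$. Then $\Delta f=1$ on $S_\rho$ and $\calN f=2\rho^{-1/2}$.

Take the expectation, integrate in $\rho$, and let $n\to\infty$. By \eqref{lln} and Proposition \ref{struct}, the function $e(\rho)\int_{S_\rho}\varphi\,dA$ is a primitive of the continuous function
\[
A(\rho)\int_{S_\rho}\varphi\,dA-\frac1{2\pi\sqrt\rho}\oint_{\partial S_\rho}\varphi\,B(\rho,\nu)\,ds .
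\]
Choosing $\varphi$ supported near the origin, we see that $e$ is $C^1$ and $e'=A$. For general $\varphi$ we have
\[
\frac d{d\rho}\int_{S_\rho}\varphi\,dA=-\frac1{2\pi\rho^{3/2}}\oint_{\partial S_\rho}\varphi\,ds.
\]
It follows that $\oint\varphi\,(B-e/\rho)\,ds=0$ for every $\varphi$. Every unit vector is a normal of the circle, and $B$ is continuous. Hence $B=e/\rho$.
\end{proof}

We next relate these coefficients to $F$. Differentiation in the strength of the medium gives
\begin{equation}\label{interp}
\log\frac{Z_n^{u_n}}{Z_n^0}=\int_0^1\int u_nR_n^{xu_n}dA\,dx .
\end{equation}

\begin{lem}\label{gin}
We have $F(\rho)=\int_0^1e_{x,u}(\rho)\,dx$. If $Q=\rho|z|^2$ and $u_0$ is not almost surely constant, then
\[
\liminf_{n\to\infty}\frac1{\sqrt n}\Big(\bE\log\frac{Z_n^{u_n}}{Z_n^0}-n\frac{F(\rho)}\rho\Big)>0 .
\]
\end{lem}

\begin{proof}
Let $Q=\rho|z|^2$ and use the variable $a=\sqrt nz$. Then $K_n^0$ becomes a projection $P\le\Pi:=\Pi_\rho$ of rank $n$. By Andr\'eief's identity, $Z_n^{u_n}/Z_n^0$ is the determinant of $PTP$ on the range of $P$, where $T=T_\rho$.

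By stationarity, $\bE\log T$ commutes with the magnetic translations. These act irreducibly on the range of $\Pi$. So $\bE\log T$ is a scalar, and by \eqref{F} it equals $F(\rho)/\rho$.

We use a quantitative Jensen inequality, as in \cite{LaS}. Let $k$ be a unit eigenvector of $PTP$ in the range of $P$. The spectrum of $T$ lies in a fixed compact subset of $(0,\infty)$, so
\[
\log\langle Tk,k\rangle-\langle(\log T)k,k\rangle\asymp\|Tk\|^2-\langle Tk,k\rangle^2=\|(\Pi-P)Tk\|^2,
\]
with norms in $L^2(dA)$. Sum over an orthonormal eigenbasis and take the expectation. This gives
\begin{equation}\label{gap}
\bE\log\frac{Z_n^{u_n}}{Z_n^0}-n\frac{F(\rho)}\rho\asymp\bE\,\|(\Pi-P)e^uP\|^2_{\mathrm{HS}} .
\end{equation}

The squared Hilbert--Schmidt norm equals $\iint e^{u(a)+u(b)}(\Pi-P)(a,b)P(b,a)\,dA\,dA$. By the Cauchy--Schwarz inequality it is at most
\[
C\int\big(\rho-P(a,a)\big)^{1/2}P(a,a)^{1/2}dA(a).
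\]
This is $o(n)$, by \eqref{clean} and \eqref{mom}. Comparing \eqref{gap} with \eqref{lln} and \eqref{interp} proves the first assertion.

Let $m$ be the spectral measure of $e^u$. The right side of \eqref{gap} equals
\[
\int\|(\Pi-P)e^{i\xi\cdot a}P\|_{\mathrm{HS}}^2\,dm(\xi).
\]
If $u_0$ is not constant, then by ergodicity $m$ has positive mass outside the origin. For $\xi\ne0$, the operator $\Pi e^{i\xi\cdot a}\Pi$ is a nonzero multiple of the magnetic translation $D$ by some vector $b\neq0$. Every operator $X$ on the range of $\Pi$ satisfies $|X(a,a)|^2\le\rho\int|X(a,\cdot)|^2dA$. Therefore
\[
\|(\Pi-P)DP\|_{\mathrm{HS}}^2=\frac12\|P-DPD^*\|^2_{\mathrm{HS}}\ge\frac1{2\rho}\int|P(a,a)-P(a-b,a-b)|^2dA(a).
\]
Near a boundary point with $b\cdot\nu\neq0$, the two densities converge by \eqref{clean} to distinct translates of the error function profile. By Fatou's lemma, the last integral divided by $\sqrt n$ has a positive lower limit. A second application of Fatou's lemma, in $\xi$, completes the proof.
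\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By \eqref{tail2}, the derivatives $e_{x,u}'=A$ are locally bounded in $\rho$, uniformly in $x$. Hence $F$ is $C^1$, and $F'=\int_0^1e_{x,u}'\,dx$.

Apply Propositions \ref{struct} and \ref{coeff} with $v=u$, $\varphi=1$ and $\psi=0$. By dominated convergence in $x$,
\[
\E_n^{u_n}(\fluct_nf)-\E_n^0(\fluct_nf)=\int_0^1\Cov_n^{xu_n}(f,u_n)\,dx\to m_F(f)
\]
in $L^1(\bP)$. Adding \eqref{AHM} gives the limit of the mean.

Now take $v=1$, $\varphi=f$ and $\psi=yf$, where $y\in\R$. Since $e_{1,1}(\rho)=\rho$, we have $A=B=1$. By Green's formula,
\[
\Cov_n^{u_n+yf}(f,f)\to-\int_Sf\Delta f\,dA+\frac1{4\pi}\oint_{\partial S}f\,\calN f\,ds=\sigma^2(f)
\]
in $L^1(\bP)$. The left side is bounded for bounded $y$. The theorem follows from the identity
\[
\log\E_n^{u_n}\big(e^{\tau\fluct_nf}\big)=\tau\,\E_n^{u_n}(\fluct_nf)+\int_0^\tau(\tau-y)\Cov_n^{u_n+yf}(f,f)\,dy.\qedhere
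\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By \eqref{interp}, the quantity to be expanded is $n\int\calE_n\,dA$, where
\[
\calE_n(z)=\frac1n\int_0^1\bE\big[u_n(z)R_n^{xu_n}(z)\big]dx .
\]
Introduce the continuous vector-valued function
\[
J(\rho)=\frac12\int_0^1\bE\Big[u(0)\int b\,|b|^2|\Pi_\rho^{xu}(b,0)|^2dA(b)\Big]dx
\]
and the edge profile
\[
\calE(\rho,\nu,t)=\int_0^1\bE\big[u(-t\nu)\,\Pi^{xu}_{\rho,\nu}(-t\nu,-t\nu)\big]dx .
\]
Consider the difference
\[
W_n=\calE_n-\big(F(\rho)+n^{-1/2}J(\rho)\cdot\nabla\rho\big)\1_S .
\]
By Lemmas \ref{dens} and \ref{gin}, $|W_n|\le C(e^{-ct}+L^6/n)$ on $S$. By \eqref{mom}, $|W_n|\le Ce^{-nU}$ outside $S$. For $z_0\in\partial S$ and fixed $t\ne0$, Lemma \ref{limit} and stationarity give
\[
W_n(z_0-t\nu/\sqrt n)\to\calE(\rho,\nu,t)-F(\rho)\1_{t>0},
\]
with $\rho$ and $\nu$ evaluated at $z_0$. Using \eqref{jac} and dominated convergence, we obtain
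\[
\sqrt n\int W_n\,dA\to\frac1\pi\oint_{\partial S}\int_\R\big(\calE(\rho,\nu,t)-F(\rho)\1_{t>0}\big)\,dt\,ds .
\]
The function $J(\rho)\cdot\nabla\rho$ is the divergence of the vector field $\int_1^{\rho(z)}J(r)\,dr$. So its integral over $S$ is also a boundary integral. This proves the expansion, with
\begin{equation}\label{gamma}
\gamma(\rho,\nu)=\frac1\pi\int_\R\big(\calE(\rho,\nu,t)-F(\rho)\1_{t>0}\big)\,dt+\frac1\pi\,\nu\cdot\int_1^\rho J(r)\,dr .
\end{equation}
For $Q=\rho|z|^2$ we have $\int_SF(\rho)\,dA=F(\rho)/\rho$, and the positivity follows from Lemma \ref{gin}.
\end{proof}

\end{document}
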